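# Approximating the Capacity of One-Bit Quantized MIMO Systems with Transmitter Channel State Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Water-filling gives the capacity of a Gaussian multiple-input multiple-output (MIMO) channel, but no such rule is known when the receiver uses one-bit analog-to-digital converters (ADCs). We determine almost exactly how well this capacity can be approximated in polynomial time. With $N_t$ transmit and $N_r$ receive antennas, it is NP-hard to approximate within a factor $c\log\log N_r/\log\log\log N_r$, and in particular within any constant factor. It is also NP-hard to approximate within $cN_t\log N_r$ bits, which is the order of the trivial upper bound. Conversely, we give a deterministic polynomial-time algorithm with ratio $O(\log\log N_r)$ for every channel matrix and every signal-to-noise ratio (SNR). Finally, we show that designing an input that achieves a constant fraction of capacity is intractable.

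## I. Introduction

One-bit ADCs are attractive in wideband receivers with many antennas because they consume little power. They also remove the main tool of MIMO theory. Without quantization, the singular value decomposition splits the channel into scalar channels, and water-filling gives both the capacity and the optimal input [2]. A sign quantizer at each antenna destroys this decomposition.

The capacity is known for one receive antenna [1], [3]. For general MIMO channels, Mo and Heath [1] related the noiseless case to counting the regions of a hyperplane arrangement. At finite SNR they gave bounds that are close for well-conditioned matrices of full row rank, and an input design that considers $2^{2N_r}$ convex programs. They left the general finite-SNR capacity open.

Later progress has concerned particular regimes or architectures. Low-SNR expansions appear in [4]. Bounds for receivers with configurable analog combiners, including constant-gap results for special channels, appear in [5], [6]. For random channels known only at the receiver, [7] treats the limit $N_r\to\infty$, and [8] gives the large-system mutual information of independent inputs. Heuristics for selecting a constellation are studied in [9].

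These works leave a basic question: is there an efficiently computable expression that gives the capacity of every one-bit MIMO channel, at least approximately? Computational obstacles are known for interference networks [10] and for channels with memory and feedback [11]. We know of no earlier hardness result for the present channel, which has one user and no memory. Nor do we know of an efficient approximation with a guaranteed ratio for all matrices and SNRs.

We prove the following results.

- Unless P = NP, no polynomial-time expression is within a constant factor of the capacity, even if a constant number of bits of error per antenna is also allowed. The factor excluded grows as $\log\log N_r/\log\log\log N_r$ (Proposition 2).
- Additive error $cN_t\log N_r$ is NP-hard to achieve. This is optimal up to the constant $c$.
- A simple reweighting of the receive antennas approximates the capacity within $O(\log\log N_r)$ for all channels and SNRs (Proposition 1). The best polynomial-time ratio is therefore determined up to a factor $\log\log\log N_r$.
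- Unless NP = RP, no efficient constellation design achieves a constant fraction of capacity on all channels (Corollary 1).

Several ingredients are borrowed. Counting sign patterns as a converse is used in [1], [5]. Our reweighting is a regularized form of the leverage-score reweighting of Cohen et al. [13]. The idea of using geometrically growing layers of equal total value comes from the hardness proof for unique coverage [12]. Lemma 5 is a standard consequence of the PCP theorem, following [17], [18].

Section II gives the model, and Section III proves two general capacity bounds. The algorithm is in Section IV and the hardness result in Section V. Section VI treats input design, and Section VII concludes.

*Notation:* Logarithms are to base two, and $\log_+t=\max\{0,\log t\}$. We write $|\mathbf x|$ for the Euclidean norm, $\|\mathbf A\|$ for the spectral norm and $\mathcal H$ for entropy. Constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

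## II. System Model

We use the model of [1]. The output is $\mathrm{sgn}(\mathbf H\mathbf x+\mathbf n)$, where $\mathbf H\in\mathbb C^{N_r\times N_t}$ is known at both ends and $\mathbf n\sim\mathcal{CN}(\mathbf 0,\mathbf I)$. Signs are taken of all real and imaginary parts. The capacity under $\mathbb E|\mathbf x|^2\le P_t$ is denoted by $C_{\rm 1bit}(\mathbf H,P_t)$. An algorithm receives $\mathbf H$ and $P_t$ with rational components written in binary.

The proofs use the real channel
$$\mathbf r=\mathrm{sgn}(\mathbf H\mathbf x+\mathbf w),\qquad \mathbf H\in\mathbb R^{n\times d},\quad \mathbf w\sim\mathcal N(\mathbf 0,\mathbf I),$$
with rows $\mathbf h_i^T$ and $\mathrm{sgn}(0)=1$. Its capacity under $\mathbb E|\mathbf x|^2\le P$ is $C(\mathbf H,P)$.

Stacking real and imaginary parts turns a complex channel into a real one with $n=2N_r$, $d=2N_t$ and $P=2P_t$. If the complex channel has a real matrix, it consists of two parallel copies of the real channel, so
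$$C_{\rm 1bit}(\mathbf H,P_t)=2\,C(\mathbf H,P_t). \tag{1}$$

Time sharing with the zero symbol gives
$$C(\mathbf H,\theta P)\ge\theta\, C(\mathbf H,P),\qquad 0\le\theta\le1. \tag{2}$$
Repeating every row of $\mathbf H$ $m$ times, with independent noise, multiplies the mutual information of any input by at most $m$.

**Lemma 1.** The signs of $m$ affine functions on $\mathbb R^D$ form at most $\sum_{i\le D}\binom mi$ distinct vectors. For every $K\ge1$, the logarithm of this number is at most $2m/K+D\log K$.

*Proof.* After adding a small positive constant to every function, each sign vector that occurred is realized with strict inequalities. The first claim is then the classical bound on the number of regions cut out by $m$ hyperplanes [14]. The second follows from $\sum_{i\le D}\binom mi\le K^D(1+1/K)^m$. ∎

## III. Bounds on the MIMO Channel Capacity at Finite SNR

### A. Lower Bound

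The following scheme uses a linear receiver. The transmitter predistorts its symbol so that the mean of the receiver's statistic is close to a Gaussian target. This works even when some ADCs are driven far outside their linear range.

**Lemma 2.** Let $c_1,\dots,c_n\in(0,1]$, $\mathbf F\in\mathbb R^{d\times k}$ and $\mathbf U=\mathrm{diag}(\sqrt{c_i})\,\mathbf H\mathbf F$. Suppose that
$$\mathbf U^T\mathbf U=\kappa\mathbf I_k,\qquad\|\mathbf F\|^2\le\rho,$$
where $\kappa>0$, and that every row $\mathbf u_i^T$ of $\mathbf U$ has norm at most one. Then some input of power at most $52\rho k$ achieves
$$I(\mathbf x;\mathbf r)\ge\frac k4(\log\kappa-12).$$

*Proof.* Let $\mu(s)=\mathbb E\,\mathrm{sgn}(s+w)$ for $w\sim\mathcal N(0,1)$, and let $\Psi(s)=\int_0^s\mu(t)\,dt$. The function $\Psi$ is even and convex, with $\Psi(0)=0$. Since $\mu$ is concave on $[0,\infty)$ and $\mu(1)>1/2$, we have $\mu^{-1}(a)\le2a$ on $[0,1/2]$. Young's inequality gives
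$$as\le\Psi(s)+a^2\qquad(s\in\mathbb R,\ |a|\le1/2). \tag{3}$$
For $\boldsymbol\xi\in\mathbb R^k$ define
$$\phi(\boldsymbol\xi)=\sum_i\sqrt{c_i}\,\Psi\big(\mathbf u_i^T\boldsymbol\xi/\sqrt{c_i}\big).$$
Convexity and $c_i\le1$ imply $\phi(\boldsymbol\xi)\ge\sum_i\Psi(\mathbf u_i^T\boldsymbol\xi)$. Also,
$$\nabla\phi(\boldsymbol\xi)=\mathbb E[\mathbf U^T\mathbf r\mid\mathbf x=\mathbf F\boldsymbol\xi].$$

Draw $\mathbf g\sim\mathcal N(\mathbf 0,\mathbf I_k)$ and send $\mathbf x=\mathbf F\boldsymbol\xi$, where $\boldsymbol\xi$ minimizes the strongly convex function
$$\phi(\boldsymbol\xi)+\tfrac12\sqrt\kappa\,|\boldsymbol\xi|^2-\kappa^{3/4}\mathbf g^T\boldsymbol\xi. \tag{4}$$

We first bound the power. Put $\mathbf a=\kappa^{-1/4}\mathbf U\mathbf g$, so that $\kappa^{3/4}\mathbf g^T\boldsymbol\xi=\mathbf a^T\mathbf U\boldsymbol\xi$. Let $\mathbf a'$ keep only the entries of $\mathbf a$ of magnitude greater than $1/2$. The minimum of (4) is at most zero. Applying (3) to the remaining entries gives
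$$\phi(\boldsymbol\xi)+\tfrac12\sqrt\kappa\,|\boldsymbol\xi|^2\le\phi(\boldsymbol\xi)+|\mathbf a|^2+\sqrt\kappa\,|\mathbf a'|\,|\boldsymbol\xi|.$$
Hence $|\boldsymbol\xi|^2\le4|\mathbf a|^2/\sqrt\kappa+4|\mathbf a'|^2$. Now $\mathbb E|\mathbf a|^2=\sqrt\kappa\,k$. Since $|a_i'|\le2a_i^2$,
$$\mathbb E|\mathbf a'|^2\le\frac{12}{\kappa}\sum_i|\mathbf u_i|^4\le12k.$$
Thus $\mathbb E|\boldsymbol\xi|^2\le52k$, and $\mathbb E|\mathbf x|^2\le52\rho k$.

At the minimizer, $\nabla\phi(\boldsymbol\xi)+\sqrt\kappa\,\boldsymbol\xi=\kappa^{3/4}\mathbf g$. The output bits are independent given $\mathbf x$, so
$$\mathbb E|\mathbf U^T\mathbf r-\kappa^{3/4}\mathbf g|^2\le\sum_i|\mathbf u_i|^2+\kappa\,\mathbb E|\boldsymbol\xi|^2\le53\kappa k.$$
The receiver therefore estimates $\mathbf g$ with mean squared error at most $53/\sqrt\kappa$ per coordinate. The Gaussian rate-distortion bound gives $I(\mathbf x;\mathbf r)\ge\frac k2\log(\sqrt\kappa/53)$, and $53^2<2^{12}$. ∎

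### B. Upper Bound

We split the channel into a part treated as unquantized and a part treated by counting.

**Lemma 3.** Let $\mathbf H=\mathbf H_0+\mathbf H_1$ and $\rho>0$. Suppose that, for every fixed $\mathbf u$, the vector $\mathrm{sgn}(\mathbf H_1\mathbf x+\mathbf u)$ takes at most $S$ values. If $\lambda_1,\dots,\lambda_d$ are the eigenvalues of $\rho\mathbf H_0^T\mathbf H_0$, then
$$C(\mathbf H,P)\le\frac P\rho+\frac12\sum_m\log_+\lambda_m+\log S.$$

*Proof.* Reveal $\mathbf u=\mathbf H_0\mathbf x+\mathbf w$ to the receiver. Then
$$I(\mathbf x;\mathbf r)\le I(\mathbf x;\mathbf u)+\mathcal H(\mathbf r\mid\mathbf u),$$
and the last term is at most $\log S$. By [2], $I(\mathbf x;\mathbf u)\le\frac12\sum_m\log(1+p_m\lambda_m/\rho)$ for some $p_m\ge0$ with $\sum_mp_m\le P$. Now use $1+p\lambda/\rho\le\max\{1,\lambda\}(1+p/\rho)$. ∎

Taking $\mathbf H_0=\mathbf 0$ and $\rho\to\infty$ gives the trivial bound
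$$C(\mathbf H,P)\le d\log(n+1). \tag{5}$$

## IV. Polynomial-Time Approximation of the MIMO Channel Capacity

The algorithm estimates, for each $j$, how many streams can carry about $2^j$ bits each. Assume $\mathbf H\ne\mathbf 0$ and $P>0$.

Let $k(\rho)$ be the number of eigenvalues of $\rho\mathbf H^T\mathbf H$ that are at least one. Put $\kappa_0=1$ and $\kappa_j=2^{2^j}$ for $j\ge1$. Let $J$ be the least $j\ge1$ with $\kappa_j\ge n$.

**Algorithm.**

1. Let $\rho$ be the largest integer power of two, possibly with negative exponent, such that $\rho\,k(\rho)\le P$. Set $c_i=1$ for all $i$, $\mathbf M_0=\rho\mathbf H^T\mathbf H$, $k_0=k(\rho)$ and $A_0=\emptyset$.
2. For $j=1,\dots,J$, do the following. In terms of the current weights define
$$\mathbf M=\rho\sum_ic_i\mathbf h_i\mathbf h_i^T,\qquad\boldsymbol\Sigma=\rho\big(\mathbf I+\mathbf M/\kappa_j^2\big)^{-1},\qquad v_i=c_i\mathbf h_i^T\boldsymbol\Sigma\mathbf h_i.$$
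While some $v_i$ exceeds $4$, halve $c_i$ and recompute. Then record $\mathbf M_j=\mathbf M$, the set $A_j=\{i:c_i<1\}$, and the number $k_j$ of eigenvalues of $\mathbf M_j$ that are at least $\kappa_j$. Carry the weights over to the next value of $j$.
3. Output $E=P/\rho+\max_{1\le j\le J}2^jk_j$.

**Lemma 4.** The algorithm runs in polynomial time. The sets $A_j$ are increasing, $k_j\le k_0\le P/\rho$, and
$$|A_j|\le\kappa_j^2k_j+\kappa_jk_0. \tag{6}$$

*Proof.* The value of $\rho$ lies between $1/(2\|\mathbf H\|^2)$ and $\max\{P,1/\|\mathbf H\|^2\}$, so it has polynomial bit length. Since $v_i\le c_i\rho|\mathbf h_i|^2$, row $i$ is halved at most $\log(1+\rho|\mathbf h_i|^2)$ times. Each step is rational linear algebra. Eigenvalues above a rational threshold can be counted exactly by computing the inertia of a matrix.

Weights only decrease. This gives the nesting of the sets $A_j$ and $\mathbf M_j\preceq\mathbf M_0$, and hence $k_j\le k_0$.

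The matrix $\boldsymbol\Sigma$ only increases during the run. Consequently $v_i>2$ holds at all times after row $i$ is first halved. At the end of stage $j$, let $\mu_m$ be the squared singular values of $\sqrt\rho\,\mathrm{diag}(\sqrt{c_i})\mathbf H$, with left singular vectors $\mathbf f_m$. Then
$$v_i=\sum_mf_m(i)^2\frac{\mu_m}{1+\mu_m/\kappa_j^2}.$$
The terms with $\mu_m<1$ contribute at most one. For $i\in A_j$, the other terms therefore contribute more than one. Summing over $i$ gives
$$|A_j|\le\sum_{\mu_m\ge1}\frac{\mu_m}{1+\mu_m/\kappa_j^2}.$$
There are at most $k_0$ terms. Of these, $k_j$ are at most $\kappa_j^2$ and the rest are at most $\kappa_j$. ∎

**Proposition 1.** For every $\mathbf H$ and $P$,
$$\Omega(E)\le C(\mathbf H,P)\le O\Big(\frac P\rho+\sum_{j=1}^J2^jk_j\Big)\le O(JE).$$
Consequently, a deterministic polynomial-time algorithm computes a number $\hat C$ with
$$\hat C\le C_{\rm 1bit}(\mathbf H,P_t)\le O\big(\log\log(N_r+3)\big)\,\hat C.$$

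*Proof.* Write $C=C(\mathbf H,P)$.

*The lower bound.* Let $k'=k(2\rho)$. The choice of $\rho$ gives $2\rho k'>P$, so $k'\ge1$. Invert the channel on its top $k'$ singular directions. This gives a matrix $\mathbf F$ with $\|\mathbf F\|^2\le2\rho$ such that $\mathbf H\mathbf F$ has orthonormal columns, and hence rows of norm at most one.

Repeat every row $2^{13}$ times and apply Lemma 2 with $c_i=1$ and $\kappa=2^{13}$. We obtain $2^{13}C(\mathbf H,104\rho k')\ge k'/4$. By (2),
$$P/\rho=O(C). \tag{7}$$

Next fix $j\ge1$ with $k_j\ge1$, and take the weights and the matrix $\boldsymbol\Sigma$ at the end of stage $j$. Let $\mathbf e_1,\dots,\mathbf e_{k_j}$ be orthonormal eigenvectors of $\mathbf M_j$ with eigenvalues $\mu_m\ge\kappa_j$. Since $\mu_m/(1+\mu_m/\kappa_j^2)\ge\kappa_j/2$, we can choose $\theta_m\in(0,1/2]$ such that
$$\theta_m^2\,\frac{\mu_m}{1+\mu_m/\kappa_j^2}=\frac{\kappa_j}8.$$
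Let $\mathbf F$ have columns $\theta_m\boldsymbol\Sigma^{1/2}\mathbf e_m$. Then $\|\mathbf F\|^2\le\rho$, $\mathbf U^T\mathbf U=(\kappa_j/8)\mathbf I$ and $|\mathbf u_i|^2\le v_i/4\le1$.

Lemma 2, inequality (2) and $\rho k_j\le P$ give $52C\ge k_j(2^j-15)/4$. Since $k_j\le P/\rho$, this and (7) show that $E=O(C)$.

*The upper bound.* Let $A_{J+1}$ contain all rows, and put $B_j=A_{j+1}\setminus A_j$ for $0\le j\le J$. Let $V_j$ be spanned by the eigenvectors of $\mathbf M_j$ with eigenvalue at least $\kappa_j$. Put
$$W_j=V_j+\dots+V_J,\qquad D_j=k_j+\dots+k_J\ge\dim W_j.$$
For $i\in B_j$, let row $i$ of $\mathbf H_1$ be the orthogonal projection of $\mathbf h_i$ onto $W_j$. Put $\mathbf H_0=\mathbf H-\mathbf H_1$.

Rows outside $A_j$ have weight one in $\mathbf M_j$. Therefore
$$\rho\sum_{i\notin A_j}(\mathbf h_i^T\mathbf x)^2\le\kappa_j|\mathbf x|^2\qquad(\mathbf x\perp W_j). \tag{8}$$
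For arbitrary $\mathbf x$, apply (8) to its projection onto $W_j^\perp$. This shows that the rows in $B_j$ contribute at most $\kappa_j|\mathbf x|^2$ to $\rho|\mathbf H_0\mathbf x|^2$. If $\mathbf x\perp W_j$, then $\mathbf H_0\mathbf x$ and $\mathbf H\mathbf x$ agree outside $A_j$, so all rows outside $A_j$ together contribute at most $\kappa_j|\mathbf x|^2$.

Put $\beta_j=\kappa_0+\dots+\kappa_j$. By the min-max principle, at most $D_j$ eigenvalues of $\rho\mathbf H_0^T\mathbf H_0$ exceed $\beta_j$, and none exceeds $\beta_J$. Since $\beta_0=1$ and $\beta_{j+1}\le\kappa_{j+2}$,
$$\sum_m\log_+\lambda_m\le\sum_{j=0}^J2^{j+2}D_j. \tag{9}$$

The entries of $\mathbf H_1\mathbf x$ indexed by $B_j$ depend on at most $D_j$ real variables. By Lemma 1 with $K=\kappa_{j+2}$, they contribute at most
$$2|B_j|/\kappa_{j+2}+2^{j+2}D_j$$
to $\log S$. They contribute nothing if $D_j=0$. For $j<J$, inequality (6) gives $|B_j|/\kappa_{j+2}\le k_{j+1}+k_0/\kappa_{j+1}$. For $j=J$ and $D_J\ge1$, we have $|B_J|/\kappa_{J+2}\le1\le D_J$.

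Finally, $\sum_j2^jD_j\le2\sum_j2^jk_j$ and $k_0\le P/\rho$. Lemma 3 and (9) now give the upper bound. For $\hat C$, take a small fixed multiple of $E$. ∎

The constants above have not been optimized. The loss of a factor $J$ arises because we achieve the best single term $2^jk_j$, whereas the converse allows their sum. The next section shows that deciding whether many of these terms can be achieved together is NP-hard.

## V. Hardness of Approximating the MIMO Channel Capacity

**Proposition 2.** There is an absolute constant $c>0$ for which each of the following tasks is NP-hard. Here $N_r$ is sufficiently large and $\gamma=c\log\log N_r/\log\log\log N_r$.

(a) Compute $\hat C$ such that
$$\hat C-N_t\sqrt{\log N_r}\le C_{\rm 1bit}(\mathbf H,P_t)\le\gamma\hat C+N_t\sqrt{\log N_r}.$$

(b) Compute $\hat C$ such that
$$|\hat C-C_{\rm 1bit}(\mathbf H,P_t)|\le cN_t\log N_r.$$

This remains true when $P_t=N_t$ and the entries of $\mathbf H$ are integers between $0$ and $N_r^{11}$.

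By (5), part (b) is optimal up to the constant.

The reduction relies on saturation. A strong interfering term pins an ADC to one sign, and a power-limited stream cannot undo this. We give each stream several banks of ADCs, each exposed to a different set of transmit antennas. The stream survives if one of these sets is silent, so its survival expresses a logical condition.

Streams are arranged in $L$ layers of equal total rate. If a given formula is satisfiable, all layers can be used together. If it is far from satisfiable, any substantial use of one layer disables almost all of the later ones.

### A. A Labeling Problem

We use two published results.

- There is an absolute $\varepsilon_0>0$ with the following property [15]. For 3-CNF formulas in which each variable occurs in at most five clauses, it is NP-hard to distinguish satisfiable formulas from *far* formulas. A formula is far if every assignment violates at least a fraction $\varepsilon_0$ of its clauses.
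- On any number of vertices, one can construct in polynomial time a regular multigraph of absolute constant degree whose normalized adjacency matrix has norm at most $1/2$ on the vectors orthogonal to the constants [16]. We call it an *expander*. A random walk with $\ell$ vertices on it stays in a set of density at most $1-\varepsilon$ with probability at most $(1-\varepsilon/2)^{\ell-1}$ [17].

A *labeling problem* is a graph $\Gamma$ with a nonempty label set at each node and a compatibility relation on each edge. A labeling of a set of nodes is *consistent* if it is compatible on all edges inside that set.

**Lemma 5.** Given a formula as above with $\nu$ clauses and an integer $L\ge2$, one can in time polynomial in $\nu$ and $L$ either certify unsatisfiability or construct a labeling problem $\Gamma$ with these properties.

1. It has $N$ nodes, where $\nu\le N\le\nu L^{O(1)}$. Degrees and label sets have size $L^{O(1)}$.
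2. If the formula is satisfiable, all nodes can be labeled consistently.
3. If the formula is far, no set of more than $N/L$ nodes can be labeled consistently.

The proof is in the Appendix.

### B. Construction of the Channel

Fix a sufficiently large absolute integer $a$. For $L\ge80$ put
$$q=L^a,\qquad s=Lq^2,\qquad Q=Ls^2.$$
Assume that $\nu$ is large and that
$$Q^L\le(\log\nu)^{1/3}. \tag{10}$$
Let $b=\lfloor Q^{1-L}\log\nu\rfloor$. For $1\le l\le L$ define
$$N_l=Q^lN,\qquad b_l=Q^{L-l}b,\qquad R=N_lb_l.$$
The number $R$ does not depend on $l$, and $Q\le b_l\le\log\nu$.

*Transmit antennas.* Layer $l$ is the disjoint union $\Gamma_l$ of $Q^l$ copies of $\Gamma$. It has $N_l$ nodes. For each node $v$ and each of its labels $\sigma$ there is one transmit antenna, with input $x_{v,\sigma}$. Put
$$y_v=\sum_\sigma x_{v,\sigma}.$$
Each node has at most $q$ labels. Hence the layers before layer $l$ have at most $2qN_l/Q$ antennas in total. The number $d$ of all transmit antennas is at most $2qN_L$, which gives
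$$R\ge d\,Q^{-L}\log\nu. \tag{11}$$

*Tests.* Put an expander on the nodes of layer $k$ and take its $\lceil\log L\rceil$-th power. This graph has degree $L^{O(1)}$ and nontrivial norm at most $1/L$. For each node, form a *test* consisting of its neighbors in this graph together with all of their neighbors in $\Gamma_k$. Layer $k$ thus has $N_k$ tests, each with at most $q$ nodes.

The tests have the following property.

> **(T)** If $X$ is a set of more than $N_k/L$ nodes of layer $k$, then all but a fraction $1/L$ of the tests contain some node of $X$ together with all of its $\Gamma_k$-neighbors.

To see this, let $\beta>1/L$ be the density of $X$. Let $\eta$ be the fraction of nodes with no neighbor in $X$ in the powered expander. Applying its normalized adjacency matrix to $\mathbf 1_X-\beta\mathbf 1$ gives $\eta\beta^2\le\beta/L^2$. Hence $\eta<1/L$.

*Blocks and types.* Divide layer $l$ into blocks of $Q$ nodes. Number the nodes of each block by $p=1,\dots,Q$. For every $k<l$, assign to each block one test of layer $k$, using all tests equally often. This is possible because $N_k$ divides $N_l/Q$.

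For each block, list the transmit antennas of all nodes in its assigned tests. There are at most $s$ of them. Within the block, write their inputs as $x_{(1)},x_{(2)},\dots$.

A *type* $\tau$ of the block is a consistent labeling of all nodes in its tests. A block has at most $2^s$ types. Let $T(\tau)$ be the set of list positions of those antennas $(v',\sigma)$ for which $\sigma\ne\tau(v')$. Define
$$f_{p,\tau}(\mathbf x)=\sum_{i\in T(\tau)}9^{pi}x_{(i)}.$$
Blocks in layer 1 have a single empty type, for which $f_{p,\tau}=0$.

*Receive antennas.* For each node $v$ in layer $l$, with number $p$ in its block, and for each type $\tau$ of that block, create $2^{b_l}$ receive antennas. Each has noiseless signal
$$y_v+Gf_{p,\tau}(\mathbf x). \tag{12}$$
The total number $n$ of receive antennas does not depend on $G$. We set
$$Z=n+d,\qquad G=6Z^5.$$
This defines $\mathbf H$.

Condition (10) implies $L\le\log\log\nu$, so $2^{L^{O(1)}}=\nu^{o(1)}$. Therefore $\nu\le n\le Z\le\nu^{2+o(1)}$. The entries of $\mathbf H$ are nonnegative integers at most $G\,9^{Qs}\le n^{11}$, and the construction takes polynomial time.

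### C. Lower Bound for Satisfiable Formulas

**Lemma 6.** If the formula is satisfiable, then $C(\mathbf H,d)\ge LR/8$.

*Proof.* Fix a consistent labeling $\sigma(\cdot)$ of all layers. Send independent symbols $\xi_v$ on the antennas $(v,\sigma(v))$, and send zero on all other antennas. In each block the labeling induces a type with $f_{p,\tau}(\mathbf x)=0$. A node $v$ in layer $l$ therefore has $2^{b_l}$ receive antennas whose noiseless signal is exactly $\xi_v$.

Apply Lemma 2 to this scalar channel with $c_i=1$, $\mathbf F=1/8$ and $\kappa=2^{b_l-6}$. It gives a symbol of power at most one that conveys at least $(b_l-18)/4\ge b_l/8$ bits.

The total power is at most $d$. By independence of the symbols, the total mutual information is at least $\sum_lN_lb_l/8=LR/8$. ∎

### D. Upper Bound for Arbitrary Inputs

Fix an input vector $\mathbf x$. We use the following terms.

- A node $v$ is *active* if $\max_\sigma|x_{v,\sigma}|\ge Z^{-3}$. We then give it the first label attaining this maximum.
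- An active node is *conflicted* if its label is incompatible with that of an active neighbor.
- A node with number $p$ is *jammed* if $|f_{p,\tau}(\mathbf x)|\ge Z^{-3}/2$ for every type $\tau$ of its block.
- The vector $\mathbf x$ is a *witness* if, in some layer $k$, more than $N_k/L$ nodes are active and not conflicted.

A witness gives a consistent labeling of more than $N/L$ nodes in some copy of $\Gamma$. By Lemma 5, far formulas have no witnesses.

Let $S_l$ be the set of nodes in layer $l$ that are active and not jammed.

**Lemma 7.** If $\mathbf x$ is not a witness, then $\sum_{l=1}^L|S_l|/N_l\le3$.

*Proof.* If no layer has more than a fraction $2/L$ of its nodes active, the sum is at most $2$. Otherwise let $k$ be the first such layer. Each earlier layer contributes at most $2/L$, and layer $k$ contributes at most one. It remains to show that each layer $l>k$ contributes at most $2/L$.

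Since $\mathbf x$ is not a witness, more than $N_k/L$ nodes of layer $k$ are conflicted. By (T), all but a fraction $1/L$ of the blocks in layer $l$ have a test containing two adjacent active nodes with incompatible labels.

Consider such a block. Every type $\tau$ is consistent, so it disagrees with the label of one of these two nodes. Hence, for every $\tau$, the set $T(\tau)$ contains an index $i$ with $|x_{(i)}|\ge Z^{-3}$.

We must rule out cancellation in $f_{p,\tau}$. Take two nonzero listed inputs, with indices $i>j$. The ratio
$$\frac{9^{pi}|x_{(i)}|}{9^{pj}|x_{(j)}|}$$
grows by a factor of at least nine when $p$ increases by one. It therefore lies in $(1/3,3)$ for at most one value of $p$.

Thus, for all but $\binom s2\le Q/L$ values of $p$, any two nonzero terms $9^{pi}|x_{(i)}|$ differ by a factor of at least three. For these $p$, every signed subset sum has magnitude at least $1-\frac13-\frac19-\dots=\frac12$ times its largest term. In particular, $|f_{p,\tau}(\mathbf x)|\ge Z^{-3}/2$ for all types simultaneously, and node $p$ is jammed.

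At most a fraction $2/L$ of layer $l$ is therefore not jammed. ∎

**Lemma 8.** For every input distribution with $\mathbb E|\mathbf x|^2\le2d$,
$$I(\mathbf x;\mathbf r)\le8R+2LR\,\Pr[\mathbf x\text{ is a witness}].$$

*Proof.* Define a second output $\mathbf r'$ from the same input and the same noise. For each node $v\notin S_l$ of layer $l$, delete the term $y_v$ from (12). Leave all terms $Gf_{p,\tau}(\mathbf x)$ unchanged.

We first show that $\mathbf r'$ usually equals $\mathbf r$. By Markov's inequality, $|\mathbf x|\le Z$ and $|\mathbf w|\le Z$ except with probability $3/Z$. On this event, each receive antenna $i$ of a jammed node satisfies
$$G|f_{p,\tau}(\mathbf x)|\ge3Z^2>|y_v|+|w_i|,$$
because $|y_v|\le qZ\le Z^2$. Its output is therefore unchanged.

For an inactive node, $|y_v|\le qZ^{-3}\le Z^{-2}$. Deleting $y_v$ changes a given output only if the noise falls in an interval of this length determined by $\mathbf x$. A union bound over all rows gives probability at most $1/Z$.

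Hence $\Pr[\mathbf r\ne\mathbf r']\le4/Z$, and Fano's inequality gives $\mathcal H(\mathbf r\mid\mathbf r')\le1+4n/Z\le5$.

Let $\mathbf r_l'$ be the part of $\mathbf r'$ belonging to layer $l$. The noise is independent of the input, so
$$I(\mathbf x;\mathbf r)\le\mathcal H(\mathbf r\mid\mathbf w)\le5+\sum_l\Big[\mathcal H(S_l)+\mathcal H(\mathbf r_l'\mid\mathbf w,S_l)\Big]. \tag{13}$$
Clearly $\mathcal H(S_l)\le N_l$.

Given $\mathbf w$ and $S_l$, the vector $\mathbf r_l'$ consists of the signs of at most $N_l2^{s+b_l}\le N_l4^{b_l}$ fixed affine functions. Their variables are the sums $y_v$ for $v\in S_l$ and the inputs of the earlier layers. There are at most $|S_l|+2qN_l/Q$ such variables. Lemma 1 with $K=4^{b_l}$ gives
$$\mathcal H(\mathbf r_l'\mid\mathbf w,S_l)\le2N_l+2b_l\big(\mathbb E|S_l|+2qN_l/Q\big).$$

Substitute this in (13), and use $N_lb_l=R$ and $b_l\ge Q\ge7qL$:
$$I(\mathbf x;\mathbf r)\le5+\frac{(3+4q)L}{Q}R+2R\,\mathbb E\sum_l\frac{|S_l|}{N_l}\le2R+2R\,\mathbb E\sum_l\frac{|S_l|}{N_l}.$$
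The last sum is at most $3$ when $\mathbf x$ is not a witness, by Lemma 7. It is always at most $L$. ∎

### E. Proof of Proposition 2

Regard $\mathbf H$ as a complex channel with $N_r=n$ and $N_t=P_t=d$. By (1) and Lemmas 6 and 8,
$$C_{\rm 1bit}\ge LR/4\quad\text{for satisfiable formulas},\qquad C_{\rm 1bit}\le16R\quad\text{for far formulas}. \tag{14}$$

For part (a), choose the largest $L$ satisfying (10). Since $Q$ is a fixed power of $L$,
$$L=\Theta(\log\log\nu/\log\log\log\nu).$$
For large $\nu$ we have $\nu\le n\le\nu^3$, so $\gamma\le L/80$ when $c$ is small enough. By (10) and (11),
$$R\ge d(\log\nu)^{2/3}\ge d\sqrt{\log n}.$$
An estimate as in (a) therefore satisfies $\hat C\le17R$ for far formulas. For satisfiable formulas it satisfies
$$\hat C\ge\frac{LR/4-R}{\gamma}\ge19R.$$
It thus distinguishes the two cases.

For part (b), choose $L=80$. Then $Q^L$ is a constant, and (11) gives $R\ge cd\log n$ for small enough $c$. The two thresholds in (14) are $20R$ and $16R$, so an estimate with error at most $R$ distinguishes them. ∎

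*Remark.* The repeated rows are not essential. If rational entries are allowed, the matrix can be put in general position in the sense of [1]. Replace $\mathbf H$ by $\mathbf H+\epsilon\mathbf V$, where $V_{ij}=i^{j-1}$. Every maximal minor is then a nonzero integer polynomial in $\epsilon$ with coefficients of polynomial bit length. By Cauchy's root bound, none vanishes for a sufficiently small $\epsilon>0$ of polynomial bit length. The real channel's output changes with probability at most $n\epsilon\|\mathbf V\|\sqrt d$. By Fano's inequality, its capacity changes by at most two bits for such small $\epsilon$, which does not affect the argument.

## VI. Input Optimization for the MIMO Channel

One might hope to design a good input without being able to evaluate its rate. The proof of Proposition 1 does give inputs with rate $\Omega(C_{\rm 1bit}/\log\log N_r)$. Each symbol is either zero or is obtained from one Gaussian vector and one strongly convex minimization (4). This fraction cannot be improved by much.

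**Corollary 1.** Unless NP = RP, no randomized polynomial-time algorithm can, for every $(\mathbf H,P_t)$ with $N_r$ sufficiently large, output a symbol whose distribution meets the power constraint and achieves mutual information at least $C_{\rm 1bit}(\mathbf H,P_t)/\gamma$. Here $\gamma$ is as in Proposition 2.

*Proof.* Run the algorithm on the channel used for part (a). If the formula is satisfiable, the resulting mutual information is at least $LR/(4\gamma)\ge20R$. It is at most the sum of the mutual informations of the real and imaginary branches, so one branch carries at least $10R$.

After normalizing the noise variance to one, that branch has power at most $2d$. By Lemma 8, its input is a witness with probability at least $1/L$.

Whether a vector is a witness can be checked in polynomial time, and far formulas have no witnesses. Drawing $O(L)$ symbols and checking both branches therefore solves an NP-hard problem with one-sided error. ∎

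## VII. Conclusion

Unless P = NP, the one-bit MIMO channel has no efficiently computable counterpart of water-filling, even up to a constant factor or a constant gap per antenna. In particular, no efficiently evaluated bound based on singular values or on a quantization-noise model can have such a guarantee for all channels. A ratio of $O(\log\log N_r)$ is achievable, and this is optimal up to a factor $\log\log\log N_r$. The difficulty comes from deciding which ADCs should be allowed to saturate when streams of very different rates share the receiver.

The hardness results are worst-case statements. They use channel gains with a polynomially large dynamic range. They do not exclude characterizations that take exponential time to evaluate, or exact formulas for random channels. We leave open the remaining factor $\log\log\log N_r$, and the approximability of the capacity for well-conditioned matrices with many more receive than transmit antennas.

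## Appendix: Proof of Lemma 5

Put an expander of constant degree $D$ on the $\nu$ clauses. Choose $\ell=O(\log L)$ such that $(1-\varepsilon_0/2)^{\ell-1}\le1/L$.

The nodes of $\Gamma$ are the $N=\nu D^{\ell-1}$ walks with $\ell$ vertices. A label of a walk is an assignment to the variables of its clauses that satisfies all of these clauses. There are at most $7^\ell$ labels. If some walk has none, the formula is unsatisfiable.

Join two walks if they share a variable. Call their labels compatible if they agree on all shared variables. A walk involves at most $3\ell$ variables, each variable occurs in at most five clauses, and each clause lies on at most $\ell D^{\ell-1}$ walks. The degree is therefore at most $15\ell^2D^{\ell-1}=L^{O(1)}$.

A satisfying assignment labels all walks consistently. Conversely, a consistent labeling of a set of walks extends to an assignment of all variables. Every labeled walk stays inside the set of clauses satisfied by this assignment. For a far formula that set has density at most $1-\varepsilon_0$. The expander walk bound shows that at most $N/L$ walks are labeled. ∎

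## References

[1] J. Mo and R. W. Heath, Jr., "Capacity analysis of one-bit quantized MIMO systems with transmitter channel state information," *IEEE Trans. Signal Process.*, 2015. arXiv:1410.7353.

[2] I. E. Telatar, "Capacity of multi-antenna Gaussian channels," *Eur. Trans. Telecommun.*, 1999.

[3] J. Singh, O. Dabeer, and U. Madhow, "On the limits of communication with low-precision analog-to-digital conversion at the receiver," *IEEE Trans. Commun.*, 2009.

[4] A. Mezghani, J. A. Nossek, and A. L. Swindlehurst, "Low SNR asymptotic rates of vector channels with one-bit outputs," arXiv:1712.05728.

[5] A. Khalili, S. Rini, L. Barletta, E. Erkip, and Y. C. Eldar, "On MIMO channel capacity with output quantization constraints," arXiv:1806.01803.

[6] N. I. Bernardo, J. Zhu, Y. C. Eldar, and J. Evans, "Capacity bounds for one-bit MIMO Gaussian channels with analog combining," *IEEE Trans. Commun.*, 2022.

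[7] S. Yang and R. Combes, "Asymptotic capacity of 1-bit MIMO fading channels," arXiv:2407.16242.

[8] J. Barbier, F. Krzakala, N. Macris, L. Miolane, and L. Zdeborová, "Optimal errors and phase transitions in high-dimensional generalized linear models," *Proc. Natl. Acad. Sci. USA*, 2019.

[9] A. Mezghani, M. T. Ivrlač, and J. A. Nossek, "Achieving near-capacity on large discrete memoryless channels," arXiv:1010.5526.

[10] Z.-Q. Luo and S. Zhang, "Dynamic spectrum management: Complexity and duality," *IEEE J. Sel. Topics Signal Process.*, 2008.

[11] M. Agarwal, "PSPACE hardness of approximating the capacity of Markoff channels with noiseless feedback," arXiv:1703.08625.

[12] E. D. Demaine, U. Feige, M. Hajiaghayi, and M. R. Salavatipour, "Combination can be hard: Approximability of the unique coverage problem," *SIAM J. Comput.*, 2008.

[13] M. B. Cohen, Y. T. Lee, C. Musco, C. Musco, R. Peng, and A. Sidford, "Uniform sampling for matrix approximation," in *Proc. ITCS*, 2015.

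[14] R. C. Buck, "Partition of space," *Amer. Math. Monthly*, 1943.

[15] U. Feige, "A threshold of ln n for approximating set cover," *J. ACM*, 1998.

[16] S. Arora and B. Barak, *Computational Complexity: A Modern Approach*. Cambridge Univ. Press, 2009, ch. 21.

[17] N. Alon, U. Feige, A. Wigderson, and D. Zuckerman, "Derandomized graph products," *Comput. Complexity*, 1995.

[18] U. Feige, S. Goldwasser, L. Lovász, S. Safra, and M. Szegedy, "Interactive proofs and the hardness of approximating cliques," *J. ACM*, 1996.
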